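\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\title{Classical simulation of all-to-all quantum dynamics\\ beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When $n$ quantum spins interact through all-to-all couplings of mean-field size, Hartree theory and cluster expansions control the dynamics at best up to times of order $\ln n$. On the other hand, the known protocols that run generic $n$-qubit circuits with such interactions need a time at least of order $\sqrt n$. We show that the dynamics can be simulated classically in subexponential time in the whole intermediate range. For any time-dependent $k$-body Hamiltonian of this type, without symmetry or low-rank assumption, the state reached at time $t$ from a product state can be computed to accuracy $\varepsilon$, and sampled, in time $n^{O(1+t^2+\ln(1/\varepsilon))}$. Earlier bounds were doubly exponential in $t$. At fixed accuracy the cost is $e^{o(n)}$ whenever $t=o(\sqrt n)$. The algorithm uses matrix product states, and the logarithm of their bond dimension is optimal up to a constant factor. The proof rests on a maximum principle for a smoothed overlap with product states.
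\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Motivation.} Consider $n\geqslant 2$ spins of dimension $d$, prepared in a product state $\psi_0$ and evolving according to
\begin{equation}\label{eq:schrodinger}
\ii\,\partial_s\psi_s = H(s)\psi_s\,,\qquad H(s)=\sum_{1\leqslant |S|\leqslant k} h_S(s)\,,\qquad s\in[0,t]\,,
\end{equation}
where $h_S(s)$ is a Hermitian operator acting on the sites of $S\subset\{1,\dots,n\}$. The integers $d,k\geqslant 2$ are fixed. The main case of interest is the mean-field scaling
\begin{equation}\label{eq:meanfield}
\|h_S(s)\|\leqslant n^{1-|S|}\qquad\text{for } |S|\geqslant 2\,,
\end{equation}
in which all spins may interact and the interaction energy is extensive. Apart from this bound the terms are arbitrary. Such Hamiltonians describe trapped ions and atoms in cavities~\cite{Defenu}, as well as quantum annealing on dense optimisation problems. We ask how long the system has to evolve before it becomes hard to simulate on a classical computer.

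Two time scales appear in this question. The first one is the Ehrenfest time, of order $\ln n$. Before it, the state is a small perturbation of a product state. At this time, instabilities can amplify quantum fluctuations to a macroscopic size, and Lieb--Robinson bounds become trivial~\cite{Guo}. The second scale is $\sqrt n$. Yin~\cite[Theorem 4]{Yin} has shown that two-body Hamiltonians satisfying~\eqref{eq:meanfield}, with random on-site fields, can perform an arbitrary layer of gates on a constant fraction of the qubits in time $n^{1/2+\gamma}$, for any $\gamma>0$. To our knowledge, nothing better than the brute-force cost $e^{O(n)}$ was known for general couplings between these two scales. In particular, it was not excluded that a polylogarithmic evolution time could already make the simulation exponentially hard.

We prove that this does not happen. At fixed accuracy, and up to a polynomial in the size of the input, the cost of computing $\psi_t$ is at most
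\begin{equation}\label{eq:cost}
\exp\left( C t^2 \ln\left(2+\frac{n}{t^2}\right)\right),\qquad t\geqslant 1\,.
\end{equation}
This is polynomial for bounded $t$, quasi-polynomial for polylogarithmic $t$, and subexponential for all $t=o(\sqrt n)$. For some Ising Hamiltonians, every matrix product approximation of $\psi_t$ needs a bond dimension of the form~\eqref{eq:cost}, with a smaller constant.

\paragraph{Related literature.} With permutation symmetry, the dynamics takes place in a space of polynomial dimension. Without it, the closest result is due to Lutz, Trivedi and Cirac~\cite{Lutz}, who adapt the cluster expansion of Wild and Alhambra~\cite{Wild} to all-to-all Hamiltonians. They compute local observables in time $n^{O(M)}$ with $M=e^{O(1+t^2)}\ln(2/\varepsilon)$. Their method has a small memory cost and also covers disorder-averaged spin glasses, two aspects that we do not address. Under~\eqref{eq:meanfield}, our result replaces $M$ by $1+t^2+\ln(1/\varepsilon)$ and provides the whole state. Global observables and sampling for long-range models are treated at short times in~\cite{Huang}. Kim et al.~\cite{KimSIE} certify matrix product simulations for chains with couplings decaying faster than $r^{-2}$. Their cost is exponential in $t$ times an interaction strength across a cut, which can be of order $n$ here. On the side of hardness, besides~\cite{Yin}, Kang and Huh~\cite{Kang} show under conjectures on Gaussian permanents that sampling dense Ising dynamics is hard at a time which, in our units, is a power of $n$.

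Concerning entanglement, the small incremental entangling theorem~\cite{SIE} only gives an entropy $O(nt)$. A much slower growth is derived for collective spin models by Lerose and Pappalardi~\cite{Lerose}, through a semiclassical analysis. For gapped ground states, a logarithmic bound is proven by Kim and Kuwahara~\cite{KimKuwahara}, who identify the square-summed coupling strength as the relevant quantity. The same quantity governs our results.

\paragraph{Organisation.} Section~\ref{sec:simple} presents the maximum principle for a single collective interaction, and Section~\ref{sec:general} explains how it is modified for arbitrary couplings. Section~\ref{sec:relation} lists the ideas borrowed from earlier methods, and notations are fixed in Section~\ref{sec:notations}. The results are stated in Section~\ref{sec:results}, together with examples. Section~\ref{sec:proofs} contains all the proofs.

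\subsection{A single collective interaction}\label{sec:simple}

This section and the next one serve only as motivation. Take qubits and
\[H=\lambda\Big(\frac1{\sqrt n}\sum_{i} Z_i\Big)^2+\sum_i h_i\,,\]
with $Z$ the third Pauli matrix. Let $\eta_s$ be any non-zero solution of the Schr\"odinger equation, and let $f(s)$ be the maximum of $|\la\varphi,\eta_s\ra|^2$ over product states $\varphi$. Fix $s$ and a maximiser $\varphi$, and rescale $\eta$ so that $\la\varphi,\eta_s\ra=1$. Given vectors $w_i\perp\varphi_i$, denote by $\varphi^i$ (resp.\ $\varphi^{ij}$) the product $\varphi$ with $\varphi_i$ replaced by $w_i$ (resp.\ and $\varphi_j$ by $w_j$). Comparing $\varphi$ with the normalisation of $\bigotimes_i(\varphi_i+zw_i)$ for small $z\in\C$, the optimality conditions of first and second order are
\[\la\varphi^i,\eta_s\ra=0\,,\qquad 2\Big|\sum_{i<j}\la\varphi^{ij},\eta_s\ra\Big|\leqslant\sum_i\|w_i\|^2\,.\]
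Choose for $w_i$ the component of $n^{-1/2}Z\varphi_i$ orthogonal to $\varphi_i$. Then $H\varphi$ is the sum of a real multiple of $\varphi$, of vectors with one orthogonal factor, and of $2\lambda\sum_{i<j}\varphi^{ij}$. Hence
\[|f'(s)|/f(s)=2|\im\la H\varphi,\eta_s\ra|\leqslant 2|\lambda|\,.\]
The maximiser is allowed to jump, so this holds for almost all times, however unstable the classical motion may be. By duality, $\psi_t$ is a linear combination of product states whose coefficients have $\ell^1$ norm at most $e^{|\lambda|t}$.

\subsection{Arbitrary couplings}\label{sec:general}

For a general matrix $(J_{ij})$ of pair couplings, the same computation gives a rate proportional to the trace norm of $J$. Under~\eqref{eq:meanfield} this can be of order $\sqrt n$. The loss comes from the many small eigenvalues of $J$. These modes create few excitations, but spread them over many sites, which is expensive to describe with product states.

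We therefore use two levels of description. The macroscopic level is a superposition over product states $\varphi$. At the microscopic level, each term of the superposition may contain excitations above $\varphi$, with an exponentially small tail for their number. On the dual side, this amounts to replacing the projector on $\varphi_i$ by
\begin{equation}\label{eq:A}
A_i=(1-3p)\varphi_i\varphi_i^*+p(2+B_i)\,,\qquad B_i=B_i^*\,,\quad \tr B_i^2\leqslant 1\,,
\end{equation}
for a parameter $p$, and to considering
\begin{equation}\label{eq:F}
F(p,\eta)=\max_{(\varphi_i,B_i)_{i\leqslant n}}\la\eta,(A_1\otimes\dots\otimes A_n)\eta\ra\,.
\end{equation}
The maximisation over the matrices $B_i$ forces all one-body observables to have a bounded variance in the tilted state $(\bigotimes_i A_i^{1/2})\eta$. If $\nu$ is the mean number of excitations in this state, we will deduce that the dynamics changes $\ln F$ at a rate $O(\sqrt\nu)$, while $\partial_p\ln F$ is at least of order $\nu$. Increasing $p$ at a speed of order $1/t$ thus gives
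\[\partial_s\ln F\geqslant \frac{c\nu}{t}-C\sqrt\nu\geqslant -C't\,,\]
whatever the value of $\nu$. Integrating over $[0,t]$ yields the exponent $t^2$.

\subsection{Relation to earlier methods}\label{sec:relation}

Writing a mean-field Gibbs measure as a mixture, over an external field, of weakly correlated measures is the classical Hubbard--Stratonovich method, see e.g.~\cite{BB}. Its real-time counterpart is the stochastic Hartree representation of Carusotto, Castin and Dalibard~\cite{Carusotto}, whose statistical error grows exponentially in time, as in Section~\ref{sec:simple}. Local optimality conditions for the closest product state are used in a learning context in~\cite{Bakshi}. The counting of excitations around a Hartree trajectory, which we need on short time intervals (Lemma~\ref{lem:dyson}), is standard~\cite{RS,Pickl}. The Cauchy--Schwarz estimates in Lemmas~\ref{lem:rate} and~\ref{lem:dyson} are of the same type as those of~\cite{KimKuwahara}, where the variance bound comes from a spectral gap. Lemma~\ref{lem:maurey} is Maurey's empirical method~\cite{Pisier}. The algorithm is the usual time stepping of matrix product states with truncation of small singular values~\cite{Vidal,Schollwock}, and other a priori error analyses of truncated time stepping can be found in~\cite{KimSIE,Bachmayr}. The new ingredient is the functional~\eqref{eq:F} with its maximum principle.

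\subsection{Definitions and notations}\label{sec:notations}

Scalar products are linear in the second variable. For an operator, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm. The letter $C$ stands for constants that depend only on $d$ and $k$ and may change from line to line. Numbered constants are fixed.

A product state is a vector $\varphi=\varphi_1\otimes\dots\otimes\varphi_n$ with unit vectors $\varphi_i\in\C^d$. We associate to it the operators
\[P_i=\varphi_i\varphi_i^*\,,\qquad Q_i=1-P_i\,,\qquad \cN_\varphi=\sum_{i=1}^n Q_i\,,\]
where $P_i$ and $Q_i$ act on site $i$. We write $\cH_{\varphi,K}$ for the spectral subspace $\{\cN_\varphi\leqslant K\}$.

We denote by $\rk(\zeta)$ the smallest number of product states of which $\zeta$ is a linear combination. It bounds the Schmidt rank of $\zeta$ across every bipartition of the sites. A vector whose Schmidt rank is at most $D$ across each cut $\{1,\dots,j\}\,|\,\{j+1,\dots,n\}$ can be stored as a matrix product state (MPS) of bond dimension $D$, see~\cite{Schollwock}.

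For $x\geqslant 1$, let
\[\Phi(x)=x\ln\left(2+\frac nx\right).\]
This function is increasing, it satisfies $\Phi(\lambda x)\leqslant\lambda\Phi(x)$ for $\lambda\geqslant 1$, and
\begin{equation}\label{eq:Phi}
\max\big(\ln (n+2),\,x\ln 2\big)\leqslant\Phi(x)\leqslant x\ln(n+2)\,.
\end{equation}
For an integer $K\geqslant1$, the space $\cH_{\varphi,K}$ has a basis of product states, so that
\begin{equation}\label{eq:dim}
\forall\zeta\in\cH_{\varphi,K}\,,\qquad \rk(\zeta)\leqslant\sum_{j\leqslant K}\binom nj(d-1)^j\leqslant d^K\binom{n+K}{K}\leqslant e^{C\Phi(K)}\,.
\end{equation}

\section{Theoretical results}\label{sec:results}

We first describe the structure of the evolved state, then turn this description into an algorithm, and finally discuss examples and optimality.

\subsection{Structure of the evolved state}

\begin{assumption}\label{ass:H}
The initial condition $\psi_0$ of~\eqref{eq:schrodinger} is a product state, and the maps $s\mapsto h_S(s)$ are measurable and bounded on $[0,t]$.
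\end{assumption}

The scaling~\eqref{eq:meanfield} is not required. The size of the interactions enters only through
\begin{equation}\label{eq:g}
g(s)=\sum_{|R|\leqslant k-2}\Bigg(\sum_{\substack{i<j\\ i,j\notin R}}\|h_{R\cup\{i,j\}}(s)\|^2\Bigg)^{1/2},\qquad \ell=\int_0^t g(s)\,\dd s\,,\qquad\kappa=1+\ell^2\,,
\end{equation}
where $R$ ranges over sets of sites, including the empty one. For $k=2$, this reads $g^2=\sum_{i<j}\|h_{\{i,j\}}\|^2$. The on-site terms do not appear. Under~\eqref{eq:meanfield},
\begin{equation}\label{eq:gmeanfield}
g(s)\leqslant\sum_{r=0}^{k-2}\frac{n^r}{r!}\,\frac{n}{\sqrt2}\,n^{-1-r}\leqslant 2\,,\qquad\text{hence}\qquad\kappa\leqslant1+4t^2\,.
\end{equation}

\begin{theorem}\label{thm:structure}
There exists $C_1>0$, depending only on $d$ and $k$, such that the following holds under Assumption~\ref{ass:H}. For every $s\in[0,t]$, the vector $e^{-C_1\kappa}\psi_s$ is a finite convex combination of vectors of the form $2^{-\cN_\varphi}\xi$, where $\varphi$ is a product state and $\|\xi\|\leqslant1$.
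\end{theorem}

\begin{corollary}\label{cor:rank}
Under Assumption~\ref{ass:H}, for every $\delta\in(0,1)$ there is a vector $\zeta$ with
\[\|\psi_t-\zeta\|\leqslant\delta\,,\qquad\ln\rk(\zeta)\leqslant C\,\Phi\big(\kappa+\ln(1/\delta)\big)\,.\]
Moreover, the von Neumann entanglement entropy of $\psi_t$ across any bipartition is at most $C\Phi(\kappa)$.
\end{corollary}

\subsection{Simulation}

\begin{assumption}\label{ass:input}
Assumption~\ref{ass:H} holds and $H$ is piecewise constant. The input consists of the factors of $\psi_0$, the switching times and the matrices $h_S$ on each piece. We write
\[b(s)=\sum_S\|h_S(s)\|\,,\qquad\Lambda=(\text{number of pieces})+\int_0^t b(s)\,\dd s\,.\]
\end{assumption}

Costs are counted in arithmetic operations, the singular value decomposition of a matrix being given a cost polynomial in its dimensions (see Remark~\ref{rem:rounding}).

The algorithm depends on a grid $0=s_0<\dots<s_N=t$ and a threshold $\theta>0$. It starts from $x_0=\psi_0$ and, for $a=1,\dots,N$, computes
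\begin{equation}\label{eq:algo}
x_a=\mathcal T_{n-1}\circ\dots\circ\mathcal T_1(E_ax_{a-1})\,,\qquad E_a=1-\ii\int_{s_{a-1}}^{s_a}H(s)\,\dd s\,.
\end{equation}
Here $\mathcal T_j$ removes the terms with coefficient at most $\theta$ from the Schmidt decomposition across the cut between sites $j$ and $j+1$. The output is $x=x_N/\|x_N\|$. Our main result is the following.

\begin{theorem}\label{thm:simulation}
Under Assumption~\ref{ass:input}, let $\varepsilon\in(0,1)$. For an explicit choice of the grid and of $\theta$, the deterministic algorithm~\eqref{eq:algo} returns a normalised MPS $x$ with $\|x-\psi_t\|\leqslant\varepsilon$, at a cost at most
\[\Lambda^C\exp\Big(C\,\Phi\big(\kappa+\ln(1/\varepsilon)\big)\Big)\,.\]
In particular, under~\eqref{eq:meanfield}, the cost is at most $\Lambda^Cn^{C(1+t^2+\ln(1/\varepsilon))}$, and it is $\Lambda^Ce^{o(n)}$ whenever $t=o(\sqrt n)$ and $\ln(1/\varepsilon)=o(n)$.
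\end{theorem}

Marginals of an MPS are computed exactly in time polynomial in its size. With the same bound on the cost, one can therefore sample the measurement of $\psi_t$ in any product basis up to total variation distance $\varepsilon$. One can also compute the expectation of any tensor product observable $O$ up to an error $2\varepsilon\|O\|$.

\subsection{Examples}

\paragraph{Dense Ising models.} Theorem~\ref{thm:simulation} applies with $\kappa\leqslant 1+t^2$ to $H(s)=\frac1n\sum_{i<j}J_{ij}(s)Z_iZ_j+\sum_ih_i(s)$, for any couplings $|J_{ij}(s)|\leqslant1$ and any on-site fields. This includes all annealing schedules of duration $t$. Only $\sum_{i<j}J_{ij}^2=O(n^2)$ matters, so independent standard Gaussian couplings are also covered with high probability.

\paragraph{Power-law interactions.} Place the spins on a cubic box in dimension $\mathsf D$, with pair interactions obeying the Kac normalisation $\|h_{\{i,j\}}\|\leqslant n^{\alpha/\mathsf D-1}|i-j|^{-\alpha}$. If $0\leqslant\alpha<\mathsf D/2$, then $\sum_{j\neq i}|i-j|^{-2\alpha}=O(n^{1-2\alpha/\mathsf D})$. Thus $g$ is bounded in terms of $\alpha$ and $\mathsf D$, and the conclusions are the same as under~\eqref{eq:meanfield}.

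\paragraph{An example saturating the bounds.} Take $n=2m$ qubits with $m$ a power of $2$. Let $G$ be an $m\times m$ Hadamard matrix, that is $G_{ij}=\pm1$ and $GG^{\top}=m$. Set
\begin{equation}\label{eq:hadamard}
H=\frac1n\sum_{i,j=1}^mG_{ij}Z_iZ_{m+j}\,,\qquad\psi_0=|+\ra^{\otimes n}\,,
\end{equation}
where $|\pm\ra=(|0\ra\pm|1\ra)/\sqrt2$. This time-independent Hamiltonian satisfies~\eqref{eq:meanfield}.

\begin{proposition}\label{prop:lower}
In the model~\eqref{eq:hadamard}, let $12\leqslant t\leqslant e^{-10}\sqrt n$ and consider the cut between sites $m$ and $m+1$. The entanglement entropy of $\psi_t$ is at least $\Phi(t^2)/100$. Any vector $\zeta$ with $\|\zeta-\psi_t\|\leqslant1/2$ has Schmidt rank at least $\exp(\Phi(t^2)/100)$.
\end{proposition}

In this range of times and at fixed accuracy, the exponent in Theorem~\ref{thm:simulation} is thus optimal up to a constant factor among algorithms that output an MPS. Both bounds of Corollary~\ref{cor:rank} are optimal in the same sense.

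\begin{remark}
We prove no lower bound for arbitrary classical algorithms, and we do not know whether other representations can remove the logarithm in~\eqref{eq:cost}. The power of $t$ is unlikely to be improved: a cost $n^{O(t^{2-c})}$ with $c>0$, applied to the protocols of~\cite{Yin}, would simulate all $n$-qubit circuits of polylogarithmic depth in time $\exp(n^{1-c'})$ for some $c'>0$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Structure of the evolved state}

In this section we prove Theorem~\ref{thm:structure} and Corollary~\ref{cor:rank}.

\subsubsection{Expansion of the Hamiltonian}

The time $s$ is fixed here and omitted. Let $\sigma^1,\dots,\sigma^{d^2}$ be a Hilbert--Schmidt orthonormal basis of the Hermitian $d\times d$ matrices, so that $\|\sigma^\alpha\|\leqslant1$. For $S=\{i_1<\dots<i_r\}$, write
\[h_S=\sum_{\alpha=(\alpha_1,\dots,\alpha_r)}J_{S,\alpha}\,\sigma_{i_1}^{\alpha_1}\cdots\sigma_{i_r}^{\alpha_r}\,,\qquad J_{S,\alpha}\in\mathbb R\,,\quad|J_{S,\alpha}|\leqslant d^{k/2}\|h_S\|\,.\]
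Given operators $\tau_i^\alpha$ acting on site $i$, let $H[\tau]$ be the operator obtained by substituting $\tau_i^\alpha$ for $\sigma_i^\alpha$ in this expansion of $H$.

\begin{lemma}\label{lem:expansion}
Assume that $\|\tau_i^\alpha\|\leqslant5$, let $m_i^\alpha\in[-1,1]$ and set $u_i^\alpha=\tau_i^\alpha-m_i^\alpha$. Then
\[H[\tau]=c+\sum_{i,\alpha}c_i^\alpha u_i^\alpha+W\,,\qquad W=\sum_\beta\sum_{\substack{i<j\\ i,j\notin R_\beta}}J^\beta_{ij}\,u_i^{\alpha(\beta)}u_j^{\alpha'(\beta)}O_\beta\,.\]
The numbers $c$ and $c_i^\alpha$ are real, linear in the coefficients $J_{S,\alpha}$ and polynomial in the $m_i^\alpha$. The index $\beta$ ranges over a finite set, $O_\beta$ acts on a set $R_\beta$ of at most $k-2$ sites, $\|O_\beta\|\leqslant1$, and the real matrices $J^\beta$ satisfy
\[\sum_\beta\|J^\beta\|_2\leqslant Cg\,.\]
\end{lemma}

\begin{proof}
Consider one monomial, and abbreviate $\tau_{i_l}^{\alpha_l}=m_l+u_l$ by $\tau_l$. Expanding from left to right, and stopping as soon as two factors $u$ have been selected, gives
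\[\tau_1\cdots\tau_r=\prod_lm_l+\sum_au_a\prod_{l\neq a}m_l+\sum_{a<a'}u_au_{a'}\prod_{l<a',\,l\neq a}m_l\prod_{l>a'}\tau_l\,.\]
The first two terms contribute to $c$ and $c_i^\alpha$. We group the others according to $\beta=(r,\alpha,a,a',R)$, where $R=S\setminus\{i_a,i_{a'}\}$. The sites of $R$ occupy the positions $l\notin\{a,a'\}$ in increasing order. Hence the last two products form an operator on $R$ which depends only on $\beta$. Its norm is at most $5^k$, and we call it $5^kO_\beta$.

For a given $\beta$, the pair $(i,j)=(i_a,i_{a'})$ determines $S$. Therefore $|J_{ij}^\beta|\leqslant5^kd^{k/2}\|h_{R\cup\{i,j\}}\|$, where we set $J^\beta_{ij}=0$ for the pairs that do not occur. For each $R$ there are at most $C$ values of $(r,\alpha,a,a')$, so the last bound follows from~\eqref{eq:g}.
\end{proof}

\subsubsection{Properties of the maximisers}

Let $p\in[1/24,1/12]$. In~\eqref{eq:A} we have $1\leqslant2+B_i\leqslant3$, so that
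\begin{equation}\label{eq:Abounds}
p\leqslant A_i\leqslant P_i+\tfrac14Q_i\,.
\end{equation}
Besides, the choice $B_i=P_i$ gives $A_i\geqslant P_i$. Taking tensor products, the function defined in~\eqref{eq:F} satisfies
\begin{equation}\label{eq:Fbounds}
\max_\varphi|\la\varphi,\eta\ra|^2\leqslant F(p,\eta)\leqslant\max_\varphi\|2^{-\cN_\varphi}\eta\|^2\,.
\end{equation}

Fix $\eta\neq0$, so that $F=F(p,\eta)>0$. Fix also a maximiser $(\varphi_i,B_i)_{i\leqslant n}$ in~\eqref{eq:F}, which exists by compactness. Set
\[A=\bigotimes_iA_i\,,\qquad\chi=F^{-1/2}A^{1/2}\eta\,,\qquad\la X\ra=\la\chi,X\chi\ra\,,\qquad\nu=\la\cN_\varphi\ra\,.\]
The vector $\chi$ has norm $1$.

\begin{lemma}\label{lem:maximiser}
With these notations:
\begin{enumerate}
\item For any operator $X$ on site $i$, $\la A_i^{1/2}XA_i^{-1/2}\ra=\la X\ra$.
\item If $X_i$ acts on site $i$ and $\la X_i\ra=0$ for all $i$, then $\|\sum_iX_i\chi\|^2\leqslant C\sum_i\|X_i\|^2$.
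\item Differentiating with $(\varphi_i,B_i)_{i\leqslant n}$ fixed, $\la\eta,(\partial_pA)\eta\ra\geqslant8\nu F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we may assume $F=1$. Let $T_i\geqslant0$ be the $d\times d$ matrix such that, for all $X$ acting on site $i$,
\[\tr(T_iX)=\Big\la\eta,\Big(X\otimes\bigotimes_{j\neq i}A_j\Big)\eta\Big\ra\,.\]
Since $\tr(T_iA_i)=1$, we have $T_i\neq0$ and $\|T_i\|_2\leqslant\tr T_i\leqslant1/p$. The pair $(\varphi_i,B_i)$ maximises
\[\tr(T_iA_i)=(1-3p)\la\varphi_i,T_i\varphi_i\ra+2p\tr T_i+p\tr(T_iB_i)\,.\]
Thus $\varphi_i$ is an eigenvector of $T_i$ for its largest eigenvalue, and $B_i=T_i/\|T_i\|_2$. In particular $T_i$, $A_i$ and $Q_i$ commute. The reduced density matrix of $\chi$ on site $i$ is $A_i^{1/2}T_iA_i^{1/2}=T_iA_i$. It commutes with $A_i$, which gives the first point.

For the second point, assume first that the $X_i$ are Hermitian, and let $D_i=A_i^{1/2}X_iA_i^{1/2}$. Then $\tr(T_iD_i)=\la X_i\ra=0$, so $D_i$ is orthogonal to $B_i$. For $z\in\mathbb R$, the matrices
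\[\frac{B_i+zD_i}{\sqrt{1+z^2\|D_i\|_2^2}}=B_i+zD_i-\frac{z^2}2\|D_i\|_2^2B_i+O(z^3)\]
are therefore admissible in~\eqref{eq:A}. Substitute them for all the $B_i$ at once. By maximality, the coefficient of $z^2$ in $\la\eta,A\eta\ra$ is non-positive:
\[p^2\sum_{i<j}\la X_iX_j\ra-\frac p2\sum_i\|D_i\|_2^2\|T_i\|_2\leqslant0\,.\]
Using $\|D_i\|_2^2\leqslant d\|X_i\|^2$ and $\|T_i\|_2\leqslant 1/p$, we obtain
\[\Big\|\sum_iX_i\chi\Big\|^2=\sum_i\la X_i^2\ra+2\sum_{i<j}\la X_iX_j\ra\leqslant(1+dp^{-2})\sum_i\|X_i\|^2\,.\]
For general $X_i$, apply this to $(X_i+X_i^*)/2$ and $(X_i-X_i^*)/(2\ii)$, which are also centred.

For the third point,
\[\la\eta,(\partial_pA)\eta\ra=\sum_i\big(2\tr T_i+\|T_i\|_2-3\|T_i\|\big)\geqslant2\sum_i\big(\tr T_i-\|T_i\|\big)=2\sum_i\tr(T_iQ_i)\,,\]
whereas $\la Q_i\ra=\tr(T_iQ_iA_iQ_i)\leqslant\frac14\tr(T_iQ_i)$ by~\eqref{eq:Abounds}.
\end{proof}

\begin{lemma}\label{lem:rate}
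In the setting of Lemma~\ref{lem:maximiser}, for all $s\in[0,t]$,
\[\big|\im\la A^{1/2}H(s)A^{-1/2}\ra\big|\leqslant Cg(s)\sqrt\nu\,.\]
\end{lemma}

\begin{proof}
We have $A^{1/2}HA^{-1/2}=H[\tau]$ with $\tau_i^\alpha=A_i^{1/2}\sigma_i^\alpha A_i^{-1/2}$, and $\|\tau_i^\alpha\|\leqslant\sqrt{24}$ by~\eqref{eq:Abounds}. By the first point of Lemma~\ref{lem:maximiser}, $m_i^\alpha:=\la\tau_i^\alpha\ra=\la\sigma_i^\alpha\ra$ belongs to $[-1,1]$. We apply Lemma~\ref{lem:expansion} with these values. The constant $c$ is real and $\la u_i^\alpha\ra=0$, so it is enough to bound $|\la W\ra|$.

Fix $\beta$ and $i\notin R_\beta$, and write
\[u=u_i^{\alpha(\beta)}\,,\qquad Y=\sum_{j>i,\ j\notin R_\beta}J_{ij}^\beta u_j^{\alpha'(\beta)}\,,\qquad r_i=\Big(\sum_j(J_{ij}^\beta)^2\Big)^{1/2}.\]
The operators $u$, $Y$ and $O_\beta$ act on disjoint sets of sites. By the second point of Lemma~\ref{lem:maximiser},
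\[\|Y\chi\|+\|Y^*\chi\|\leqslant Cr_i\,.\]
Let $\mu=\la\varphi_i,u\varphi_i\ra$. Since $P_i(u-\mu)P_i=0$,
\[u=\mu+(u-\mu)Q_i+Q_iuP_i\,.\]
Taking the expectation, with $\la u\ra=0$ and $\|u\|\leqslant 6$, shows that $|\mu|\leqslant C\|Q_i\chi\|$. Hence $u=v+w^*$, where the operators $v=\mu+(u-\mu)Q_i$ and $w=P_iu^*Q_i$ act on site $i$ and satisfy $\|v\chi\|+\|w\chi\|\leqslant C\|Q_i\chi\|$. It follows that
\[|\la uYO_\beta\ra|=\big|\la Y^*\chi,O_\beta v\chi\ra+\la w\chi,O_\beta Y\chi\ra\big|\leqslant Cr_i\|Q_i\chi\|\,.\]
Since $\sum_i\|Q_i\chi\|^2=\nu$, the sum over $i$ is at most $C\|J^\beta\|_2\sqrt\nu$ by the Cauchy--Schwarz inequality. Summing over $\beta$ gives the result.
\end{proof}

\subsubsection{Maximum principle and duality}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
It suffices to treat $s=t$, since restricting the time interval does not increase $\kappa$. Let $\eta\neq0$, and let $(\eta_s)_{s\in[0,t]}$ solve the Schr\"odinger equation with the final condition $\eta_t=\eta$. Set
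\[p(s)=\frac1{24}\left(1+\frac1{1+\ell}\int_0^sg\right)\in\left[\frac1{24},\frac1{12}\right],\qquad f(s)=F(p(s),\eta_s)\,.\]
The function $f$ is positive. It is Lipschitz continuous, being the maximum of a family of functions with a common Lipschitz constant.

For almost every $s\in(0,t)$, the functions $f$, $p$ and $\eta$ are differentiable at $s$, with $p'=g/(24(1+\ell))$ and $\partial_s\eta_s=-\ii H\eta_s$. Fix such an $s$ and a maximiser $(\varphi_i,B_i)_{i\leqslant n}$ at this time. Keeping this maximiser frozen, the function $s'\mapsto\la\eta_{s'},A(p(s'))\eta_{s'}\ra$ is bounded above by $f$ and coincides with it at $s$. The two functions thus have the same derivative at $s$. By Lemmas~\ref{lem:maximiser} and~\ref{lem:rate},
\begin{align*}
\frac{f'(s)}{f(s)}&=p'(s)\frac{\la\eta_s,(\partial_pA)\eta_s\ra}{f(s)}+2\im\la A^{1/2}H(s)A^{-1/2}\ra\\
&\geqslant g(s)\left(\frac{\nu}{3(1+\ell)}-C\sqrt\nu\right)\ \geqslant\ -C(1+\ell)g(s)\,,
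\end{align*}
where we minimised over $\nu\geqslant0$. Integrating gives $f(0)\leqslant e^{2C_1\kappa}f(t)$ for a suitable $C_1$.

By unitarity, $\la\eta,\psi_t\ra=\la\eta_0,\psi_0\ra$. As $\psi_0$ is a product state, \eqref{eq:Fbounds} then yields
\begin{equation}\label{eq:dual}
|\la\eta,\psi_t\ra|\leqslant\sqrt{f(0)}\leqslant e^{C_1\kappa}\max_\varphi\|2^{-\cN_\varphi}\eta\|\,.
\end{equation}
Let $\mathcal A$ be the compact set of vectors $2^{-\cN_\varphi}\xi$ with $\|\xi\|\leqslant1$. Its convex hull is compact, and the maximum in~\eqref{eq:dual} equals $\max_{y\in\mathcal A}\re\la\eta,y\ra$. Since $\eta$ is arbitrary, no real hyperplane strictly separates $e^{-C_1\kappa}\psi_t$ from this convex hull. The vector therefore belongs to it.
\end{proof}

\begin{lemma}\label{lem:maurey}
Let $\delta\in(0,1)$ and $K=\lceil\log_2(2e^{C_1\kappa}/\delta)\rceil$. For every $s\in[0,t]$, there are product states $\varphi^l$ and vectors $\xi^l\in\cH_{\varphi^l,K}$ with $\|\xi^l\|\leqslant1$ such that
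\[\Big\|\psi_s-e^{C_1\kappa}4^{-K}\sum_{l=1}^{4^K}\xi^l\Big\|\leqslant\delta\,.\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:structure}, $e^{-C_1\kappa}\psi_s$ is the expectation of a random vector $2^{-\cN_\varphi}\xi$ with $\|\xi\|\leqslant 1$. Projecting this vector on $\cH_{\varphi,K}$ changes it by at most $2^{-K}$ and leaves a vector of norm at most $1$. The average of $4^K$ independent copies of the projected vector differs from its expectation by at most $2^{-K}$ in quadratic mean, hence by at most $2^{-K}$ for some realisation. The total error is at most $2e^{C_1\kappa}2^{-K}\leqslant\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
The first claim follows from Lemma~\ref{lem:maurey}, \eqref{eq:Phi} and~\eqref{eq:dim}, since $K\leqslant C(\kappa+\ln(1/\delta))$.

For the second one, fix a bipartition and list the eigenvalues of the reduced density matrix in non-increasing order. Apply the first claim with $\delta=e^{-j}$, $j\geqslant1$. By the Eckart--Young theorem, there are integers $D_1\leqslant D_2\leqslant\dots$ such that the eigenvalues of index larger than $D_j$ have a sum at most $e^{-2j}$, and
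\[\ln D_j\leqslant C\Phi(\kappa+j)\leqslant C(1+j)\Phi(\kappa)\,.\]
Let $w_j\leqslant e^{-2(j-1)}$ be the sum of the eigenvalues with index in $(D_{j-1},D_j]$, where $D_0=0$. By concavity, they contribute at most $w_j\ln(D_j/w_j)\leqslant w_j\ln D_j+\sqrt{w_j}$ to the entropy. The sum over $j$ is at most $C\Phi(\kappa)$.
\end{proof}

\subsection{Simulation}

In this section we prove Theorem~\ref{thm:simulation}. Using Corollary~\ref{cor:rank} at every step of the algorithm would require $\delta$ to be polynomially small in $n$, and would give a superpolynomial cost even for bounded $t$. Instead, we compare the algorithm with a single trajectory of low rank which almost solves~\eqref{eq:schrodinger}. This trajectory is only used in the analysis.

\subsubsection{A comparison trajectory of low rank}

\begin{lemma}\label{lem:dyson}
There exists $c_0>0$, depending only on $d$ and $k$, with the following property. Let $I=[t_0,t_1]\subset[0,t]$ satisfy $\int_Ig\leqslant c_0$, let $K\geqslant1$ be an integer and let $\xi\in\cH_{\varphi,K}$ with $\|\xi\|\leqslant1$. Then there is a Lipschitz path $(\xi_s)_{s\in I}$ such that
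\[\xi_{t_0}=\xi\,,\qquad\rk(\xi_s)\leqslant e^{C\Phi(K)}\,,\qquad\int_I\|\partial_s\xi_s+\ii H(s)\xi_s\|\,\dd s\leqslant2^{-K}\,.\]
\end{lemma}

\begin{proof}
For any product state $\varphi$, apply Lemma~\ref{lem:expansion} with $\tau=\sigma$ and $m_i^\alpha=\la\varphi_i,\sigma^\alpha\varphi_i\ra$. This gives
\[H(s)=\sum_iH_i(\varphi,s)+W(\varphi,s)\,,\]
where $H_i$ is Hermitian and acts on site $i$ (the constant $c$ is included in $H_1$).

Each term of $W$ acts on at most $k$ sites, so $W$ maps $\cH_{\varphi,M}$ into $\cH_{\varphi,M+k}$ for every $M$. Here $P_iu_i^\alpha P_i=0$, that is $u_i^\alpha=u_i^\alpha Q_i+Q_iu_i^\alpha P_i$. For unit vectors $x,y\in\cH_{\varphi,M+k}$ and distinct $i,j\notin R_\beta$, we deduce that
\[|\la x,u_i^\alpha u_j^{\alpha'}O_\beta y\ra|\leqslant4\big(\|Q_iQ_jy\|+\|Q_ix\|\|Q_jy\|+\|Q_jx\|\|Q_iy\|+\|Q_iQ_jx\|\big)\,.\]
For each of the four terms in the bracket, the sum of the squares over $(i,j)$ is at most $(M+k)^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:expansion}, there is a constant $C_2$ such that
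\begin{equation}\label{eq:Wbound}
\forall y\in\cH_{\varphi,M}\,,\qquad\|W(\varphi,s)y\|\leqslant C_2\,g(s)(M+k)\|y\|\,.
\end{equation}

Let $\varphi(s)$ solve the Hartree equations $\ii\partial_s\varphi_i(s)=H_i(\varphi(s),s)\varphi_i(s)$ with $\varphi(t_0)=\varphi$. The right-hand side is polynomial in $\varphi$ and $\bar\varphi$ with bounded measurable coefficients, and the norms $\|\varphi_i\|$ are conserved, so the solution exists on $I$. Let $V_s$ be the propagator of $\sum_iH_i(\varphi(s),s)$ from $t_0$ to $s$. It is a tensor product of one-site unitaries sending $\varphi$ to $\varphi(s)$, so it maps $\cH_{\varphi,M}$ onto $\cH_{\varphi(s),M}$. Consequently, $\widetilde W_s=V_s^*W(\varphi(s),s)V_s$ also maps $\cH_{\varphi,M}$ into $\cH_{\varphi,M+k}$ and satisfies~\eqref{eq:Wbound}. Define the truncated Dyson series
\[y_s^0=\xi\,,\qquad y_s^l=-\ii\int_{t_0}^s\widetilde W_{s'}y_{s'}^{l-1}\,\dd s'\,,\qquad\xi_s=V_s\sum_{l=0}^{2K}y_s^l\,.\]
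Then $y_s^l\in\cH_{\varphi,K+kl}$ and $\xi_s\in\cH_{\varphi(s),(2k+1)K}$, and the rank bound follows from~\eqref{eq:dim}. Moreover, $\partial_s\xi_s+\ii H\xi_s=\ii V_s\widetilde W_sy_s^{2K}$. Setting $L=2K+1$ and applying~\eqref{eq:Wbound} $L$ times,
\[\int_I\|\widetilde W_sy_s^{2K}\|\,\dd s\leqslant\frac{(C_2c_0)^L}{L!}\prod_{l=1}^L(K+kl)\leqslant(kC_2c_0)^L\binom{K+L}{L}\leqslant2^K(2kC_2c_0)^L\,.\]
For $c_0=1/(4kC_2)$, this is at most $2^{-K}$.
\end{proof}

Let $U_s$ be the propagator of~\eqref{eq:schrodinger} from $0$ to $s$.

\begin{proposition}\label{prop:trajectory}
Under Assumption~\ref{ass:H}, for every $\delta\in(0,1)$ there are vectors $(\zeta_s)_{s\in[0,t]}$ with $\zeta_0=\psi_0$, such that the total variation of $s\mapsto U_s^*\zeta_s$ on $[0,t]$ is at most $\delta$ and
\[\rk(\zeta_s)\leqslant D:=\exp\Big(C_3\,\Phi\big(\kappa+\ln(1/\delta)\big)\Big)\,,\]
where $C_3$ depends only on $d$ and $k$.
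\end{proposition}

\begin{proof}
Split $[0,t]$ into $M\leqslant C\kappa$ consecutive intervals, closed on the left, on each of which the integral of $g$ is at most $c_0$. Let $\delta'=\delta/(4M)$, and let $K\leqslant C(\kappa+\ln(1/\delta))$ be the integer of Lemma~\ref{lem:maurey} for the accuracy $\delta'$.

At the left endpoint of each interval, take the approximation $e^{C_1\kappa}4^{-K}\sum_l\xi^l$ provided by this lemma. At time $0$ we choose $\xi^l=e^{-C_1\kappa}\psi_0$, so that the approximation is exact. On the interval, set $\zeta_s=e^{C_1\kappa}4^{-K}\sum_l\xi_s^l$, with $\xi_s^l$ given by Lemma~\ref{lem:dyson}. The rank of $\zeta_s$ is at most $4^Ke^{C\Phi(K)}$, which has the stated form.

Since $\partial_s(U_s^*\zeta_s)=U_s^*(\partial_s\zeta_s+\ii H\zeta_s)$, the variation of $U_s^*\zeta_s$ inside each interval is at most $e^{C_1\kappa}2^{-K}\leqslant\delta'$. Since $U_s^*\psi_s=\psi_0$, the vector $U_s^*\zeta_s$ is within distance $\delta'$ of $\psi_0$ at each left endpoint, and thus within distance $2\delta'$ at all times. Each jump is then at most $3\delta'$, and the total variation is at most $4M\delta'=\delta$.
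\end{proof}

\subsubsection{Truncation}

A truncation may change a vector a lot, but it cannot move it much further from a vector of low rank.

\begin{lemma}\label{lem:truncation}
If $\rk(\zeta)\leqslant D$ and $\|\zeta\|\leqslant2$, then for all vectors $y$ and all $j$,
\[\|\mathcal T_j(y)-\zeta\|\leqslant\|y-\zeta\|+2\theta^{1/2}D^{1/4}\,.\]
\end{lemma}

\begin{proof}
The discarded part $z=y-\mathcal T_j(y)$ is orthogonal to $\mathcal T_j(y)$, so that
\[\|\mathcal T_j(y)-\zeta\|^2-\|y-\zeta\|^2=-\|z\|^2+2\re\la z,\zeta\ra\,.\]
View $z$ and $\zeta$ as matrices across the cut. The operator norm of $z$ is at most $\theta$, and the trace norm of $\zeta$ is at most $\sqrt D\|\zeta\|$. The right-hand side is thus at most $4\theta\sqrt D$.
\end{proof}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Let $\zeta$ and $D$ be given by Proposition~\ref{prop:trajectory} with $\delta=\varepsilon/8$. Then $\|\zeta_s-\psi_s\|\leqslant\varepsilon/8$ and $\|\zeta_s\|\leqslant2$ for all $s$. Choose a grid with $N\leqslant1+8\Lambda^2/\varepsilon$ steps and a threshold such that
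\[\gamma_a:=\int_{s_{a-1}}^{s_a}b(s)\,\dd s\leqslant\frac\varepsilon{8\Lambda}\,,\qquad\theta=\frac1{\sqrt D}\left(\frac\varepsilon{16nN}\right)^2.\]
In particular, $\sum_a\gamma_a^2\leqslant\varepsilon/8$.

We first bound the error. Let $G_a=U_{s_a}U_{s_{a-1}}^*$. Iterating once the integral form of~\eqref{eq:schrodinger} gives $\|E_a-G_a\|\leqslant\gamma_a^2/2$. Truncations do not increase the norm, so all the vectors appearing in~\eqref{eq:algo} have norm at most $\prod_a(1+\gamma_a^2/2)\leqslant2$. Set $e_a=\|x_a-\zeta_{s_a}\|$, so that $e_0=0$. By the unitarity of $G_a$ and Lemma~\ref{lem:truncation},
\begin{equation}\label{eq:recursion}
e_a\leqslant e_{a-1}+\gamma_a^2+\|G_a\zeta_{s_{a-1}}-\zeta_{s_a}\|+2n\theta^{1/2}D^{1/4}\,.
\end{equation}
Summed over $a$, each of the last three terms contributes at most $\varepsilon/8$; for the middle one, this is the bound on the total variation of $U_s^*\zeta_s$. Hence $\|x_N-\psi_t\|\leqslant e_N+\varepsilon/8\leqslant\varepsilon/2$. Normalising at most doubles this distance, so $\|x-\psi_t\|\leqslant\varepsilon$.

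We now bound the cost. After $\mathcal T_j$ is applied, all the Schmidt coefficients across the cut $j$ exceed $\theta$, so there are at most $4/\theta^2$ of them. A subsequent truncation $\mathcal T_{j'}$ with $j'>j$ amounts to applying a projector on the sites $j'+1,\dots,n$, and does not increase this number. Therefore each $x_a$ is an MPS of bond dimension at most $4/\theta^2$.

The operator $E_a$ is a sum of at most $Cn^k$ tensor products of one-site operators. Thus $E_ax_{a-1}$ is obtained explicitly as an MPS of bond dimension at most $Cn^k/\theta^2$. The truncations are performed by putting this MPS in canonical form and making one sweep of singular value decompositions~\cite[Section 4]{Schollwock}, at a cost polynomial in $n$ and $1/\theta$. The total cost is then polynomial in $n$, $\Lambda$, $1/\varepsilon$ and $D$. By~\eqref{eq:Phi}, both $n$ and $1/\varepsilon$ are at most $\exp(2\Phi(\kappa+\ln(1/\varepsilon)))$, which gives the stated bound.

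The last assertions follow from~\eqref{eq:gmeanfield}, from~\eqref{eq:Phi}, and from the fact that $\Phi(x)=o(n)$ when $x=o(n)$.
\end{proof}

\begin{remark}\label{rem:rounding}
Errors only add up in Lemma~\ref{lem:truncation} and~\eqref{eq:recursion}. If each multiplication by $E_a$ and each truncation is performed exactly on an input perturbed by at most $\varepsilon/(nN)$ in norm, the final error is still $O(\varepsilon)$. Backward stable routines can therefore replace the exact singular value decompositions.
\end{remark}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $a=t/\sqrt{2n}$, so that $a\leqslant e^{-10}$ and $ma^2=t^2/4$. Let $\Omega=G/\sqrt m$, which is an orthogonal matrix. Label the computational basis of each half of the system by the eigenvalues $x,y\in\{\pm1\}^m$ of the operators $Z$. The matrix of amplitudes of $\psi_t$ is
\[\Psi(x,y)=2^{-m}\exp(-\ii a\,x\cdot\Omega y)\,,\]
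and the reduced density matrix of the first half is $\rho=\Psi\Psi^*$. Let $\cN$ count the qubits of the first half that are in the state $|-\ra$. We show that $\rho$ is small where $\cN$ is large, and that $\cN$ is typically large under $\rho$.

In the Fock space $\bigoplus_{r\geqslant0}(\C^m)^{\otimes r}$, the vectors $e(z)=\bigoplus_rz^{\otimes r}/\sqrt{r!}$ satisfy $\la e(z),e(z')\ra=e^{\la z,z'\ra}$. Define a linear map $X$ by $X|x\ra=2^{-m/2}e(\sqrt a\,x)$, and the unitary operator $\Gamma=\bigoplus_r(-\ii\Omega)^{\otimes r}$. Then $\Psi=X^*\Gamma X$. The matrix $X^*X$ has entries $2^{-m}e^{a\,x\cdot y}$, so $X^*X=(\cosh a)^m(\tanh a)^{\cN}$. Consequently,
\begin{equation}\label{eq:rhobound}
\rho=X^*\Gamma XX^*\Gamma^*X\leqslant\|X\|^2X^*X=(\cosh a)^{2m}(\tanh a)^{\cN}\leqslant e^{t^2/4}a^{\cN}\,.
\end{equation}

Next, $\rho$ is the mixture, over a uniform $y$, of the product states $\bigotimes_ie^{-\ii\vartheta_iZ}|+\ra$ with $\vartheta=a\Omega y$. Given $y$, the outcome of a measurement of $\cN$ is a sum of independent Bernoulli variables, with mean
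\[\mu(y)=\sum_i\sin^2\vartheta_i\geqslant ma^2-\frac13\sum_i\vartheta_i^4\,.\]
Since $\mathbb E\vartheta_i^4\leqslant3a^4$, Markov's inequality gives $\mathbb P(\mu(y)<t^2/8)\leqslant2a^2$. When $\mu(y)\geqslant t^2/8$, Chebyshev's inequality bounds the conditional probability of $\{\cN<t^2/16\}$ by $4/\mu(y)\leqslant32/t^2$. If $\Pi$ denotes the projector on $\{\cN\geqslant t^2/16\}$, we get
\begin{equation}\label{eq:Nlarge}
\tr\big(\rho(1-\Pi)\big)\leqslant2a^2+\frac{32}{t^2}\leqslant\frac14\,.
\end{equation}

By~\eqref{eq:rhobound}, the operator monotonicity of the logarithm, \eqref{eq:Nlarge} and $\ln(1/a)\geqslant10$,
\[-\tr(\rho\ln\rho)\geqslant\tr(\rho\,\cN)\ln\frac1a-\frac{t^2}4\geqslant\left(\frac3{64}-\frac1{40}\right)t^2\ln\frac1a\geqslant\frac{t^2}{50}\ln\frac1a\,.\]

Now let $\zeta$ have Schmidt rank $D$ and satisfy $\|\zeta-\psi_t\|\leqslant1/2$. Let $R$ be the projector of rank $D$ on the first half such that $R\zeta=\zeta$. Then $\|(1-R)\psi_t\|\leqslant1/2$, so $\|R\psi_t\|\geqslant\sqrt3/2$. With~\eqref{eq:Nlarge} this gives $\|R\Pi\psi_t\|\geqslant(\sqrt3-1)/2$. By~\eqref{eq:rhobound},
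\[\frac18\leqslant\|R\Pi\psi_t\|^2=\tr(R\,\Pi\rho\Pi)\leqslant D\,e^{t^2/4}a^{t^2/16}\,.\]
Since $t\geqslant12$ and $\ln(1/a)\geqslant10$, we obtain again $\ln D\geqslant\frac{t^2}{50}\ln\frac1a$. To conclude, note that $2\ln(1/a)=\ln(2n/t^2)\geqslant\ln(2+n/t^2)$.
\end{proof}

\end{document}
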